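# Wild codimension-one spheres in the boundaries of closed hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bregman and Incerti-Medici asked whether a codimension-one sphere that is the limit set of a quasiconvex subgroup of a closed negatively curved manifold group must be standardly embedded. We show that the answer is no in every dimension at least four, even in constant curvature. Every cocompact arithmetic lattice of simplest type in these dimensions contains a counterexample in which neither side of the sphere is simply connected.

## 1. Introduction

Let $M$ be a closed negatively curved $(n+1)$-manifold. Let $H<\pi_1M$ be a quasiconvex subgroup whose limit set $\Lambda(H)\subset S^n$ is homeomorphic to $S^{n-1}$. Must $\Lambda(H)$ be equivalent to an equator? This is the motivating question of Bregman and Incerti-Medici [BI1, §1.1]. For $n=2$ the answer is yes, by the Schoenflies theorem.

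**Previous results.** The paper [BI1] gives a sufficient condition for a side of $\Lambda(H)$ to be contractible. In [BI2] the same authors show that $\Lambda(H)$ is locally flat exactly when both sides are simply connected. Local flatness is a hypothesis of their higher-dimensional version of Markovic's theorem on Cannon's conjecture.

Apanasov and Tetenov [AT] constructed a convex cocompact subgroup of $\mathrm{Isom}(\mathbb H^4)$ whose limit set is a wild 2-sphere. Both [BI1] and [BI2] point out that this group is not known to lie in a cocompact lattice. Wild limit spheres of codimension two are known in $S^n$ for $3\le n\le7$ [BHV]. For $n\ge4$, I know of no earlier convex cocompact subgroup of $\mathrm{Isom}(\mathbb H^{n+1})$, inside a lattice or not, whose limit set is a wild codimension-one sphere.

**New results.** An arithmetic lattice is *of simplest type* if it is defined by a quadratic form over a totally real number field. Cocompact ones exist in every dimension, and in even dimensions every arithmetic lattice is of this type. Throughout, $n\ge3$ and $\Gamma<\mathrm{Isom}(\mathbb H^{n+1})$ is any cocompact arithmetic lattice of simplest type.

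**Theorem A.** *$\Gamma$ contains a torsion-free quasiconvex subgroup $H$ such that $\Lambda(H)$ is homeomorphic to $S^{n-1}$, is locally flat at no point, and has no simply connected complementary component.*

This follows from a general realization theorem. A *model* is a pair $(F,\Sigma)$, where $F<\Gamma$ is an infinite quasiconvex subgroup and $\Sigma\supsetneq\Lambda(F)$ is an $F$-invariant topological $(n-1)$-sphere such that $\Sigma\setminus\Lambda(F)$ is a smooth hypersurface.

**Theorem B.** *For every model $(F,\Sigma)$ there is a quasiconvex subgroup $H<\Gamma$, containing a finite-index subgroup of $F$, whose limit set is a topological $(n-1)$-sphere arbitrarily Hausdorff-close to $\Sigma$. The fundamental group of each side of $\Sigma$ is a retract of that of the corresponding side of $\Lambda(H)$.*

**Corollary C.** *$\Gamma$ acts properly and cocompactly on a CAT(0) cube complex dual to walls whose limit sets are all wild spheres. Moreover, $H$ in Theorem A can be chosen so that $H\backslash\mathbb H^{n+1}$ has two ends but is not homeomorphic to the product of a closed manifold with $\mathbb R$.*

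I do not treat lattices of other types. For the remaining higher-dimensional arithmetic lattices, even the existence of a cubulation is open.

Section 3 constructs a wild model with $F$ a Schottky group. Section 4 approximates one side of a model by round balls. Section 5 extends these balls to a periodic configuration with no new local topology. Section 6 proves that the resulting limit set is a sphere.

## 2. Quoted results

A *near-homeomorphism* is a uniform limit of homeomorphisms. We use the following results.

**(T1)** Call a hyperplane, and each of the two round balls of $S^n$ that it determines, *rational* if its stabilizer in $\Gamma$ acts cocompactly on it. Rational hyperplanes are dense, and the commensurator of $\Gamma$ is dense. Passing to a finite-index subgroup, we may assume that $\Gamma$ is torsion-free, preserves orientation, and is the fundamental group of a compact special cube complex [BHW, HW2].

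**(T2)** Quasiconvex subgroups of $\Gamma$, and products of two such subgroups, are closed in the profinite topology [HW1, Mi]. A quasiconvex subgroup acts cocompactly on a convex subcomplex of the universal cover of the cube complex. This subcomplex can be chosen to contain any given finite set [Ha].

**(T3)** (Shepherd [Sh, Theorem 1.8], extending [HW2, Theorem 4.25].) Given finitely many based local isometries $Y_i\to X$ of compact special cube complexes, there is a based finite cover of $X$ in which the based elevations of the $Y_i$ are embedded and every nonempty subfamily of them has connected intersection.

**(T4)** A bicollared, or locally flat, codimension-one sphere in a sphere bounds a disc on each side [Br1]. Collapsing a cellular subset of a manifold is a near-homeomorphism [Da]. An inverse limit of spheres under near-homeomorphisms is a sphere [Br2].

**(T5)** (Bing's shrinking criterion [Da].) A continuous surjection $q\colon X\to X'$ of compact metric spaces is a near-homeomorphism if, for every $\epsilon>0$, there is a homeomorphism $h$ of $X$ with $d(qh,q)<\epsilon$ and $\operatorname{diam}h(q^{-1}(y))<\epsilon$ for all $y$.

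**(T6)** A discrete subgroup of $\mathrm{Isom}(\mathbb H^{n+1})$ whose limit points are all conical is convex cocompact [Bo]. For subgroups of $\Gamma$ this is the same as being quasiconvex.

## 3. A wild sphere invariant under a Schottky group

The construction is an equivariant version of Bing's doubled horned ball [Bi] and of its spins, which Edwards proved to be spheres [Ed]. Pairing linked tubes as in a Schottky group is an idea of Freedman and Skora [FS]. We first prove the form of shrinking that we need.

Let $k\ge1$ and define $\pi_\pm\colon S^k\to S^k$ by $\pi_\pm(x_0,\dots,x_k)=(\pm|x_0|,x_1,\dots,x_k)$. A *folding scheme* is a finite family of self-maps of $S^k$ obtained from $\{\mathrm{id}\}$ by moves of the following kind: replace a member $\phi$ by $\phi\eta\pi_+$ and $\phi\eta\pi_-$, where $\eta$ is a homeomorphism isotopic to the identity.

**Lemma 1.** *For every continuous map $u$ from $S^k$ to a metric space and every $\epsilon>0$, there is a folding scheme all of whose members satisfy $\operatorname{diam}u\phi(S^k)<\epsilon$.*

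*Proof.* First let $u(x)=x_k$. Project $S^k$ to $D^2$ by $x\mapsto(x_0,x_k)$. Orientation-preserving homeomorphisms of $D^2$ lift to homeomorphisms of $S^k$ isotopic to the identity, and $\pi_\pm$ descend to the folds along the vertical diameter. So we may work with the height function on $D^2$.

Choose finitely many levels cutting $[-1,1]$ into intervals shorter than $\epsilon/2$. At every stage, the preimage of each level will be a finite union of disjoint properly embedded arcs. Given two boundary points that are not endpoints of these arcs, choose $\eta$ taking $(0,\pm1)$ to them and pulling all the arcs back to straight chords. Folding then preserves this property.

Suppose two levels both occur. The endpoints of their arcs form $2m$ alternating blocks around the circle. Choose the two boundary points so that each half contains $m$ blocks. If $m>1$, each folded function has $2m-2$ blocks. If $m=1$, each omits one of the two levels. An omitted level never returns. After finitely many moves, the image of every function is an interval containing at most one level, so it has length less than $\epsilon$.

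Next we treat maps depending only on the last $m\le k$ coordinates, by induction on $m$. The case $m=0$ is trivial. Put $i=k-m+1\ge1$, write points as $(y,w)\in\mathbb R^{i+1}\times\mathbb R^{m-1}$, and write $u=\bar u(y_i,w)$. Take a scheme on $S^i$ that makes $y_i$ almost constant. Extend it to $S^k$ homogeneously in $y$, keeping $w$ fixed. Each $u\phi$ is then within $\epsilon/4$ of a map $\bar u(s\sqrt{1-|w|^2},w)$ with $s$ constant. Apply the inductive hypothesis to that map with $\epsilon/2$.

Finally, for arbitrary $u$, the maps $u\pi_\pm$ depend only on the last $k$ coordinates. ∎

**Proposition 2.** *There is a model $(F,\Sigma)$ such that neither side of $\Sigma$ is simply connected.*

*Proof.* High powers of independent elements give Schottky subgroups of $\Gamma$ of any rank, defined by pairing disjoint round balls.

**The case $n=3$.** The Fox–Artin arc [FA, Example 1.1] has non-simply connected complement. Without its endpoints, it is the lift to $S^2\times\mathbb R$ of a knot of winding number one in $S^2\times S^1$. Take the torus bounding a tubular neighbourhood of this knot.

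For $F$ of rank two, $(S^3\setminus\Lambda(F))/F=(S^2\times S^1)\#(S^2\times S^1)$. In this manifold form the connected sum of two copies of the torus, joining the inside of each to the outside of the other. Its preimage $V$ is a tree-like connected sum of open annuli, hence a connected planar surface. The set $\Sigma=V\cup\Lambda(F)$ is its end compactification, so it is a 2-sphere. The fundamental group of each side has the Fox–Artin group as a free factor.

**The case $n\ge4$.** Put $k=n-3$ and write the equator of $S^n$ as
$$S=(S^k\times D^2)\cup(D^{k+1}\times S^1).$$

*The link.* In $[-1,1]\times D^2$ take two U-shaped arcs, hooked once, one with both ends on the top face and one with both ends on the bottom face. Their preimages under $(x,w)\mapsto(x_0,w)$ are $k$-spheres $S_1,S_2\subset S^k\times D^2$. We parametrize them by spinning the arcs. For $k=1$ this is the Bing double. Let $\ell_1,\ell_2$ be two circles $\{p_i\}\times S^1\subset D^{k+1}\times S^1$. Then:

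1. $S_1\cup S_2$ is a trivial link, and each $\ell_i$ is nontrivial in the free fundamental group of its complement.
2. $\ell_1\cup\ell_2$ is a trivial link, and each $S_i$ lies in a ball disjoint from it.

Statement 2 is immediate. For 1, divide $S$ by $O(k)$ acting on $x_1,\dots,x_k$. The quotient is a 3-ball in which the arcs form a trivial tangle, and $\{0\}\times\partial D^2$ represents the commutator of their meridians. Half-discs trivializing the tangle spin to disjoint discs spanning $S_1$ and $S_2$.

Add a second, split, copy $S_1',S_2',\ell_1',\ell_2'$ of this link. Call $S_i$ and $\ell_i$ *partners*, and likewise $S_i'$ and $\ell_i'$.

*The set $\Sigma$.* Push the spanning discs of the $S_i$ and $\ell_i'$ into the upper hemisphere, and those of the $\ell_i$ and $S_i'$ into the lower one. Thicken them to eight disjoint $n$-balls $Q_\lambda$, each meeting $S$ in a tubular neighbourhood $T_\lambda$ of the corresponding component $\lambda$.

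Each $Q_\lambda$ is parametrized by $D^{k+1}\times D^2$ so that $S$ cuts its boundary into the faces $D^{k+1}\times S^1$ and $S^k\times D^2$. The first is the upper face for all four unprimed components, and the lower face for all four primed ones. Thus the parametrizations identify the boundaries of partner balls, respecting upper and lower faces.

Since $\lambda$ is unknotted, one face of $Q_\lambda$ is parallel to $T_\lambda$ and the other to $S\setminus\operatorname{int}T_\lambda$. These roles are reversed for its partner $\bar\lambda$. Hence the identification $\partial T_\lambda\cong\partial T_{\bar\lambda}$ extends to
$$T_\lambda\cong S\setminus\operatorname{int}T_{\bar\lambda}.\tag{1}$$

By the disc theorem, after a diffeomorphism of $S^n$ we may assume that the $Q_\lambda$ are the defining balls of a rank-four Schottky group $F<\Gamma$ whose generators realize these boundary identifications. Orientations can be adjusted by reflecting $D^2$. Put
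$$V=F\cdot\Big(S\setminus\bigcup\operatorname{int}T_\lambda\Big),\qquad \Sigma=V\cup\Lambda(F),$$
and round the corners of $V$ equivariantly.

*The sides.* The upper side of $\Sigma$, together with $V$, is a tree of copies of the upper hemisphere minus the interiors of the $Q_\lambda$. The copies are glued along upper faces. The fundamental group of each copy surjects onto that of the complement of the two discs spanning $S_1,S_2$, which is free of rank two. The four primed faces map trivially. The infinite cyclic groups of the four unprimed faces inject, by statement 1.

By van Kampen's theorem, the fundamental group of the upper side surjects onto that of a tree of free groups with injective edge maps. It is therefore nontrivial. The lower side is symmetric.

*$\Sigma$ is a sphere.* By (1), each tube $T_\lambda$ contains seven further tubes. Iterating gives compact sets $M_1\supset M_2\supset\cdots$ in $S$, with $S\setminus\bigcap M_m\cong V$. Nested tubes correspond to nested Schottky balls. So this identification extends to a continuous surjection $q\colon S\to\Sigma$, whose fibres over $\Lambda(F)$ are the components of $\bigcap M_m$.

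Tubes of high generation have small image under $q$. By (T5), it suffices to show that every tube has a homeomorphism, fixing its boundary, that makes all fibres inside it smaller than a given $\epsilon$.

Consider first a tube around a sphere. By (1) it is $S^k\times D^2$. It contains the pair $S_1,S_2$, a circle lying in one disc $\{x\}\times D^2$, and the other copy of the link inside a ball. Apply Lemma 1 to the inclusion $u$ of its core, and induct on the number of moves in the scheme. If there are none, squeeze the contents towards the core.

Otherwise let $\eta$ define the first move. Do the following:

- compress the hook towards $x_0=0$;
- squeeze the contents towards the core, make the seven inner tubes thin, and shrink the ball;
- apply $\eta\times\mathrm{id}$ near the core, tapered off by an isotopy.

Five inner tubes now have diameter less than $\epsilon$. The core maps of the other two can be made arbitrarily close to $u\eta\pi_\pm$. The two remaining subschemes still work for these core maps, because the inequalities in Lemma 1 are strict. The induction applies inside these two tubes.

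A tube around a circle is, by (1), the exterior of a sphere, say $S_1$. By statement 2, all its inner tubes except the one around $S_2$ lie in a ball in its interior. Shrink this ball, and then treat the tube around $S_2$ as above. ∎

## 4. Round balls

We now begin the proof of Theorem B. Fix a model, with sides $\Omega^\pm$. We may assume that $F$ preserves both sides. Put $V=\Sigma\setminus\Lambda(F)$. A thin bicollar of the closed manifold $V/F$ lifts to a bicollar $V\times[-1,1]\subset S^n\setminus\Lambda(F)$, with negative part in $\Omega^-$.

Let $Y$ be the convex hull of $\Lambda(F)$, and fix $o\in Y$. For an open round ball $B$, let $\hat B\subset\mathbb H^{n+1}$ be the closed half-space it spans.

**Lemma 3.** *There is an $F$-invariant family $\mathcal B$ of rational open balls, with finitely many orbits, such that $\overline B\cap\Lambda(F)=\emptyset$ and $\hat B\cap Y=\emptyset$ for all $B\in\mathcal B$, and*
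$$A_0:=\bigcup\mathcal B=\Omega^-\cup\{(v,t):0\le t<\tau(v)\}$$
*for a continuous function $\tau\colon V\to(0,1/2)$. In particular, $\Sigma_0=\partial A_0$ is a sphere.*

*Proof.* At $v\in V$ take a small ball in $\Omega^-$ whose closure touches $\Sigma$ only at $v$, and enlarge it slightly. Outside $\Omega^-$, the enlarged ball lies very close to $v$, and the collar lines cross its boundary transversally outwards. So it meets each $\{v'\}\times[0,1]$ in an initial segment whose length depends continuously on $v'$. At points of $\Omega^-$ take small balls with closure in $\Omega^-$.

These conditions are open, so the balls can be taken rational. Finitely many orbits cover $\Omega^-\cup V$, by cocompactness. Let $\tau$ be the locally finite maximum of the lengths. Then $\partial A_0$ is the graph of $\tau$ together with $\Lambda(F)$. It is homeomorphic to $\Sigma$, because the collar lines shrink to points near $\Lambda(F)$. ∎

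Let $\mathfrak B$ be the family of all open balls bounded by spheres $\gamma\partial B$, with $\gamma\in\Gamma$ and $B\in\mathcal B$. The corresponding hyperplanes form a locally finite family. Call a nonempty finite subfamily of $\mathfrak B$ *simple* if the closed balls have a common point and do not cover $S^n$.

Fix upper half-space coordinates in which $\overline{\Omega^-}\cup(V\times[0,1])\subset B(0,1)$. The notation $B(z,r)$ always means a Euclidean ball in $\mathbb R^n$.

**Lemma 4.** *There are constants $L_0,C\ge4$ with the following property. The union $O$ of any simple family is connected and bounded by a topological sphere. If $\partial O$ meets $B(z,4r)$ and is not contained in $B(z,Cr)$, then for some $s>0$ there is an $L_0$-bi-Lipschitz embedding $\psi\colon B(0,3s)\to B(z,Cr)$ with*
$$\psi^{-1}(O)=B(0,3s)\cap\{x_n>0\},\qquad \psi(B(0,s))\supset B(z,4r).$$

*Proof.* We first show that the open balls have a common point. Let $\zeta$ lie in all the closed balls, and consider those with $\zeta$ on their boundary. Along a ray to $\zeta$, the distances to their hyperplanes tend to zero. Translate points of the ray into a compact set by $\Gamma$. Local finiteness then shows that these hyperplanes have a common point.

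In a chart with $\zeta=\infty$, these balls are therefore half-spaces bounded by hyperplanes through a common origin. Some vector lies outside all their closures. Its large negative multiples lie in all the open balls of the family.

In a chart with this common point at infinity, $S^n\setminus O$ is a compact convex set with nonempty interior. So $O$ is the image of a round ball under a bi-Lipschitz homeomorphism of $S^n$.

Only finitely many such $O$ occur modulo $\Gamma$. Indeed, after discarding balls contained in others, the boundary spheres meet pairwise. In a chart where they are all bounded, every hyperplane then passes within distance 2 of the top of the smallest hemisphere. Cocompactness and local finiteness give the claim. Thus one chordal bi-Lipschitz constant $L_1$ works for a set of representatives.

Every Möbius map is a rotation of $S^n$ followed by a similarity. A chordally $L_1$-bi-Lipschitz map fixing $\infty$ is $L_1^3$-bi-Lipschitz on $\mathbb R^n$, since the chordal metric $\chi$ satisfies $|x-y|=2\chi(x,y)/(\chi(x,\infty)\chi(y,\infty))$. Hence, in our fixed chart, $O=\phi(B')$ with $B'$ a round ball of $S^n$ and $\phi$ an $L_1^3$-bi-Lipschitz homeomorphism of $\mathbb R^n$.

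Choose $p\in\partial B'$ with $\phi(p)\in B(z,4r)$, and put $s=16L_1^3r$. If $C$ is large, $\partial B'$ is a plane or a sphere of radius much larger than $s$. So there is a Möbius map that is 2-bi-Lipschitz on $B(0,3s)$, takes $0$ to $p$, and takes $\{x_n>0\}$ to $B'$. Compose it with $\phi$. ∎

## 5. A periodic configuration

For $B\in\mathcal B$, let $y_B$ be the point of $Y$ nearest to $\hat B$. Choose $\delta_0$ so that, for all $B$, we have $d(y_B,\hat B)\le\delta_0$ and the nearest-point projection of $\hat B$ to $Y$ lies within $\delta_0$ of $y_B$. Let $N$ bound the number of $B$ for which $y_B$ lies in any given ball of radius $\delta_0+1$.

Given $R>0$, we replace each $\hat B$ by a convex set with cocompact stabilizer. By (T2) there is a finite-index subgroup of $\Gamma$ under which distinct translates of $\partial\hat B$ are more than $R$ apart. Let $U_B\subset\hat B$ be the closure of the complementary region of these translates adjacent to $\partial\hat B$. Do this for orbit representatives, and put $U_{fB}=fU_B$ for $f\in F$. Every boundary hyperplane of $U_B$ other than $\partial\hat B$ is more than $R$ from $Y$.

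**Proposition 5.** *Fix $D>0$. If $T$ is sufficiently large, and $R$ is sufficiently large in terms of $T$, there is a finite-index subgroup $\Gamma'<\Gamma$ with the following properties. Call the sets $\gamma Y$ cores and the sets $\gamma U_B$ pieces, for $\gamma\in\Gamma'$ and $B\in\mathcal B$.*

*(a) Distinct cores are more than $R$ apart. Every piece within $R$ of the core $\gamma Y$ has the form $\gamma U_B$.*

*(b) Suppose $x$ is at distance at least $T$ from all cores. Then at most $N$ pieces come within $D$ of $x$. If $B_i\in\mathfrak B$, each $\partial\hat B_i$ comes within $D$ of $x$, and each $\hat B_i$ contains one of these pieces, then the closed balls $\overline{B_i}$ have a common point.*

*Proof.* **The first cover.** Choose a finite-index normal subgroup $F_1\lhd F$ whose nontrivial elements move every point of $Y$ by more than $R$. Call the $F_1$-orbits in $\mathcal B$ *colours*.

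The elements $\gamma$ with $d(\gamma Y,Y)\le R$ form finitely many double cosets of $(F_1,F_1)$. Those with $d(\gamma U_B,Y)\le R$ form finitely many double cosets of $(F_1,\operatorname{Stab}U_B)$. By (T2), some finite-index subgroup $\Gamma^*\supset F_1$ avoids all these double cosets except the trivial ones.

Until $\Gamma'$ is specified, and in the proof of (b) below, "core" and "piece" refer to $\Gamma^*$-translates. Property (a) holds for $\Gamma^*$, and hence for all its subgroups. Also, $\operatorname{Stab}_{\Gamma^*}Y=F_1$, and every piece has a well-defined colour. Say that $\gamma U_B$ is *attached* to $\gamma Y$ at the point $\gamma y_B$.

**One colour at a time.** For a colour $c$, form the graph whose vertices are the cores and the pieces of colour $c$, with edges recording attachment. Let $\mathcal T_c$ be the component containing $Y$. Let $X_c$ be the union of its members, and $G_c$ its stabilizer in $\Gamma^*$. Then $G_c$ acts cocompactly on $X_c$.

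A path without backtracking in $\mathcal T_c$ gives a broken geodesic, running from any point of its first member, through the successive attaching points, to any point of its last member. All segments except the first and last are longer than $R$. The Gromov products at the corners are at most $2\delta_0+1$, by the bound on projections.

For large $R$, the local-to-global principle puts this broken geodesic at Hausdorff distance at most $\delta_1$ from the geodesic with the same ends. Here $\delta_1$ depends only on $\delta_0$. In particular, $G_c$ is quasiconvex.

**The second cover.** There is a finite-index subgroup $\Gamma'<\Gamma^*$ with the following property.

$(*)$ *If finitely many sets $\gamma_iX_{c_i}$, with $\gamma_i\in\Gamma'$, come within $D$ of one point, then some $\gamma\in\Gamma'$ satisfies $\gamma^{-1}\gamma_i\in G_{c_i}$ for all $i$.*

To see this, let $\Gamma^*o$ be $\beta$-dense, and let $\tilde x$ be a base vertex in the universal cover of the cube complex. Choose a $G_c$-cocompact convex subcomplex $Z_c$ containing $g\tilde x$ whenever $g\in\Gamma^*$ and $d(go,X_c)\le D+\beta$. Apply (T3) to the complexes $G_c\backslash Z_c$ to obtain $\Gamma'$.

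Under the hypothesis of $(*)$, the $\gamma_iZ_{c_i}$ share a vertex. In the finite cover, its image is joined to the base point by a path in the intersection of the elevations. Lifting this path gives $\gamma\in\Gamma'$ with $\gamma\tilde x\in\bigcap\gamma_iZ_{c_i}$. Since the elevations are embedded, $\gamma^{-1}\gamma_i\in G_{c_i}$.

**Proof of (b).** Let $U_i$ be the $\Gamma'$-pieces within $D$ of $x$, with colours $c_i$. By $(*)$, after translating by $\Gamma'$ we have $U_i\in\mathcal T_{c_i}$ for all $i$. We still have $d(x,Y)\ge T$.

Take a shortest path in $\mathcal T_{c_i}$ from $Y$ to $U_i$. The geodesic $[o,x]$ has a point within $D+\delta_1$ of the last attaching point of this path. From there to $x$ it stays within $D+\delta_1+\delta_0$ of $U_i$, by convexity. Choose the index for which this point is nearest to $x$, and let $Y'$ be the last core on that path. Every $U_i$ comes within $R$ of $Y'$, so every $U_i$ is attached to $Y'$.

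Put $\delta_2=\delta_1+2\delta_0+1$. We claim that there are at most $N$ pieces $U_i$, and that they all come within $\delta_2$ of a point $x'$ with $d(x,x')\ge T$.

*Case 1: $d(x,Y')\ge T$.* Let $x'$ be the projection of $x$ to $Y'$. For large $T$, the $D$-ball about $x$ projects to within distance 1 of $x'$. So all the attaching points lie within $\delta_0+1$ of $x'$, which proves the claim.

*Case 2: $d(x,Y')<T$.* Then $Y'\ne Y$. Let $e$ be the projection of $o$ to $Y'$, and let $x''\in[e,o]$ be at distance $2T$ from $e$. Let $U_i'$ be the first piece attached to $Y'$ on the path from $Y$ to $U_i$. The core preceding it is different from $Y'$. Let $a$ and $b$ be its attaching points on that core and on $Y'$, respectively.

The geodesic $[o,b]$ has a point $a'$ within $\delta_1+\delta_0$ of $a$, and $[a',b]$ lies within $\delta_1+2\delta_0$ of $U_i'$. This geodesic also passes within 1 of $x''$. It does so on $[a',b]$, because the distance to $Y'$ is nonincreasing along $[o,b]$ and $d(a',Y')>R-\delta_1-\delta_0>2T+1$. Hence $d(x'',U_i')\le\delta_2$. For large $T$, it follows that $U_i'$ is attached within $\delta_0+1$ of $e$.

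Since $U_i$ and $U_i'$ have the same colour, $U_i=f_iU_i'$ for some $f_i\in\operatorname{Stab}_{\Gamma^*}Y'$. All the points $f_ie$ lie within $D+2\delta_0+1$ of the projection of $x$ to $Y'$. Nontrivial elements of this stabilizer move $e$ by more than $R$, so the $f_i$ all equal one element $f$. The claim follows with $x'=fx''$.

Finally, suppose the last assertion of (b) failed for arbitrarily large $T$. Translate the points $x$ into a compact set by $\Gamma$. The family $\mathfrak B$ does not depend on $T$ or $R$, so along a subsequence the translated family $\{B_i\}$ is constant. The points $x'$ subconverge to a point of $S^n$, and this point lies in every $\overline{B_i}$. This is a contradiction. ∎

## 6. Proof of Theorem B

Put
$$L=2L_0^2,\qquad C_1=4C(N+1),\qquad \theta=(2L)^{-(N+1)},\qquad D=4C_1+\log(1/\theta).$$
These constants depend only on $\Gamma$, $F$ and $\mathcal B$. Take $T$ large, then $R$ much larger, and apply Proposition 5.

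No piece meets $Y$. So each piece $U$ has a unique boundary hyperplane separating it from $Y$. Let $B(U)\in\mathfrak B$ be the ball determined by this hyperplane on the side of $U$. Thus $B(U_B)=B$. Put $\mathcal O=\bigcup_UB(U)$, and let $A$ be the component of $\mathcal O$ containing $A_0$.

We show that $\partial A$ is the required limit set. The balls will be added in decreasing order of size. As in Reifenberg's disc theorem, separation of scales then controls the limit.

**Events.** Call a core $\gamma Y$ *visible* if $B(\gamma U_B)=\gamma B$ for all $B\in\mathcal B$. If a core is not visible, its $R$-neighbourhood lies in the half-space spanned by some $B(U)$. This is because the other boundary hyperplanes of $\gamma U_B$ are more than $R$ from $\gamma Y$.

There are two kinds of events. Each has a centre $z$ and a size $r$.

- A *ball event* adds a ball $B(U)=B(z,r)$, where $U$ is a piece other than the $U_B$.
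- A *core event* belongs to a visible core $\gamma Y\ne Y$. Here $z$ is a point of $\gamma\Lambda(F)$ and $r=e^T\operatorname{diam}\gamma\Lambda(F)$. It adds all balls of $\gamma\mathcal B$ of radius at most $r$.

We list only events whose ball or limit set meets $B(0,2)$. By Proposition 5(a), their sizes are $O(e^{T-R})$. Everything below happens very near $B(0,1)$, so the omitted events play no role. By local finiteness we can order the events so that $r_1\ge r_2\ge\cdots\to0$. Put $x_j=(z_j,r_j)\in\mathbb H^{n+1}$.

For a ball event, $x_j\in U$. For a core event, $T\le d(x_j,\gamma Y)\le T+2$. The hyperplanes of $\gamma\mathcal B$ come within $\delta_0$ of $\gamma Y$, so all balls of $\gamma\mathcal B$ meet $B(z_j,r_j)$. Thus every event adds only balls contained in $B(z_j,3r_j)$.

Let $\mathcal O_j$ be the union of $A_0$ and the balls added by the first $j$ events. Let $A_j$ be its component containing $A_0$, and put $\Sigma_j=\partial A_j$. Note that $\Lambda(F)\subset\Sigma_j$. Call $j$ *active* if $A_j\ne A_{j-1}$. In that case $B(z_j,3r_j)$ meets $\Sigma_{j-1}$.

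We use an elementary estimate.

**(E)** *Suppose a core $Y'$ has limit set of diameter at least $e^{-T}r$, and has a point within Euclidean distance $\lambda r$ of $(z,0)$. Then $d((z,r),Y')\le T+b(\lambda)$, where $b(\lambda)$ depends only on $\lambda$.*

Indeed, by convexity $Y'$ has a point of height at least $e^{-T}r/2$ within Euclidean distance $(\lambda+1)r$ of $(z,0)$.

Steps 1–3 form one induction on $j$. The inductive statement is that $\Sigma_j$ is a sphere and
$$A_j\subset\Omega^-\cup\big(V\times[0,3/4)\big).\tag{2}$$
Fix an active $j$, and drop the subscript from $z_j$, $r_j$ and $x_j$.

**Step 1. The point $x$ is at distance at least $T$ from all cores. It is more than $2T$ from $Y$ and from every core whose event came earlier.**

For a core event, this follows from Proposition 5(a). For a ball event, suppose a core $\gamma Y$ lies within $2T$ of $x$. Then $U=\gamma U_B$ for some $B$, so $\gamma Y\ne Y$.

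If this core were not visible, a larger ball would already contain $B(z,3r)$. If it were visible and its event came earlier, $B(U)$ would already have been added. In either case $j$ would be inactive. So the core is visible and its event comes later. Its points therefore have height at most $e^{-T}r$, and $d(x,\gamma Y)\ge T$.

**Step 2. $\Sigma_j$ is a sphere. There is an $L$-Lipschitz map $\kappa_j$ of $\mathbb R^n$, preserving $\Delta_j=B(z,Cr)$ and equal to the identity outside it, that restricts to a near-homeomorphism $\Sigma_j\to\Sigma_{j-1}$.**

Consider the balls already present that meet $B(z,2Cr)$. Each has radius at least $r$. Otherwise it would belong to $\mathcal B$ or to an earlier core event. Then (E), with $\lambda=e^{\delta_0}(2C+2)$, would put the corresponding core within $2T$ of $x$, contrary to Step 1.

None of these balls contains $B(z,3r)$. So their boundary spheres meet $B(z,2Cr)$, and their hyperplanes come within $2C+1\le D$ of $x$. By Step 1 and Proposition 5(b), they form a simple family. Let $O$ be their union, and let $O'$ be the union of $O$ with the newly added balls.

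For a ball event, $O'$ is also the union of a simple family. For a core event, all the old balls belong to $\gamma\mathcal B$, by Proposition 5(a) and visibility. They include every ball of $\gamma\mathcal B$ of radius greater than $r$. Hence $O'=\gamma A_0$. In both cases $O'$ is connected, $\partial O'$ is a sphere, and $O'\setminus O\subset B(z,3r)$.

The connected set $\Sigma_{j-1}$ meets $B(z,3r)$ and contains $\Lambda(F)$. So $\partial O$ meets $B(z,3r)$ and is not contained in $B(z,Cr)$. Take $\psi$ from Lemma 4, and let $\Psi$ be its image.

The set $O\cap\Psi$ is connected, so it equals $A_{j-1}\cap\Psi$. The set $O'\cap\Psi$ is also connected, because $O'$ is connected and agrees with $O$ outside a compact subset of $\Psi$. Therefore
$$A_j=A_{j-1}\cup(O'\cap\Psi).$$

In the shell $\psi(\{s<|y|<3s\})$, the sets $\Sigma_{j-1}$, $\Sigma_j$ and $\partial O'$ all agree with the image of $\{y_n=0\}$. For $s<s'<3s$, (T4) applied in the sphere $\partial O'$ shows that $\Sigma_j\cap\psi(\overline B(0,s'))$ is a disc. Thus $\Sigma_j$ is obtained from $\Sigma_{j-1}$ by replacing a disc with a disc, and it is a sphere. Letting $s'\downarrow s$ shows that $\Sigma_j\cap\psi(\overline B(0,s))$ is cellular.

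Take the radial 2-Lipschitz map that collapses $\overline B(0,s)$ and is the identity outside $B(0,2s)$. Conjugate it by $\psi$ and extend by the identity to obtain $\kappa_j$. It maps $\Sigma_j$ onto $\Sigma_{j-1}$ and collapses only the cellular set above. This proves Step 2. For inactive $j$, put $\kappa_j=\mathrm{id}$.

**Step 3. Separation of scales.**

By Step 1 and Proposition 5, at most $N$ ball events and one core event have their points within $D$ of an active point. The choice of $D$ gives the following.

**(S)** *If $j_0<\dots<j_{N+1}$ are active and $|z_{j_i}-z_{j_0}|\le4C_1r_{j_0}$ for all $i$, then $r_{j_{N+1}}<\theta r_{j_0}$.*

Call an increasing sequence of active indices a *chain* if consecutive balls $\Delta_j$ meet. By (S), sizes along a chain drop by a factor $\theta\le1/2$ every $N+1$ steps. So the diameters of the balls of a chain starting at $j_0$ sum to at most $C_1r_{j_0}$.

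Every point of $A_j\setminus A_0$ lies in the last ball of a chain whose first ball $\Delta_{j_0}$ meets $\Sigma_0$. It therefore lies in $B^*=B(z_{j_0},C_1r_{j_0})$. We have $d(x_{j_0},Y)\ge R-T-2$. By (E), the distance from the half-space spanned by $B^*$ to $Y$ tends to infinity uniformly as $R\to\infty$.

A ball that meets $\Sigma_0$, and whose half-space is far enough from $Y$, lies in $V\times(-1,3/4)$. To see this, translate by $F$ so that the nearest point of $Y$ lies in a compact set. As the distance grows, such balls subconverge to a point of $\Sigma_0\setminus\Lambda(F)$. This proves (2) for large $R$, and completes the induction.

**Step 4. $\partial A$ is a sphere.**

By Step 2 and (T4), $\varprojlim(\Sigma_j,\kappa_j)$ is a sphere. For a point $(p_j)$ of this inverse limit, the indices with $p_j\ne p_{j-1}$ form a chain. Hence $p_j$ converges to a point $p_\infty$, with
$$|p_j-p_\infty|\le C_1r_j.$$
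So $(p_j)\mapsto p_\infty$ is continuous, and its image is the Hausdorff limit of the $\Sigma_j$. By (2) and compactness of paths, $A=\bigcup A_j$. This Hausdorff limit is therefore $\partial A$.

It remains to prove injectivity. Suppose $(p_j)$ and $(q_j)$ have the same limit $w$. Let $j_1<j_2<\cdots$ be the active indices for which $p_j$ or $q_j$ lies in $\Delta_j$. At every other index $\kappa_j$ fixes both points. If there are finitely many $j_m$, then $|p_j-q_j|$ is eventually constant, hence zero, and the sequences coincide.

Otherwise, $|z_{j_m}-w|\le2C_1r_{j_m}$ for all $m$. So (S) gives $r_{j_m}=O((2L)^{-m})$. For fixed $i$ and large $m$,
$$|p_i-q_i|\le L^m|p_{j_m}-q_{j_m}|\le2C_1L^mr_{j_m}\longrightarrow0.$$
Thus $\partial A\cong S^{n-1}$.

**Step 5. $\partial A$ is the limit set of a quasiconvex subgroup.**

Let $P$ be the closure of the component containing $o$ of the complement of all pieces. Equivalently, $P$ is the complement of the open half-spaces spanned by the $B(U)$. The complementary components of the pieces form a locally finite $\Gamma'$-invariant family. So $G=\operatorname{Stab}_{\Gamma'}P$ acts cocompactly on $P$.

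For $g\in G$ we have $gB(U)=B(gU)$, so $G$ permutes the components of $\mathcal O$. Put $H=\operatorname{Stab}_GA$. Then $F\cap\Gamma'\subset H$ and $\Lambda(H)\subset\partial A$.

Let $w=p_\infty\in\partial A$. The ray $[o,w)$ lies in $P$. We claim that there are points $y_i\to w$ on this ray, and pieces $U_i$ with $B(U_i)\subset A$, such that $d(y_i,U_i)$ is bounded.

If $(p_j)$ moves infinitely often, the corresponding points $x_j$ tend to $w$ at bounded distance from the ray. Each lies at bounded distance from such a piece. Otherwise $w\in\partial A_j$ for some $j$. The set $A_j$ is a finite union of balls $B(U)$ and of sets $\gamma A_0$ with $\gamma Y$ visible. So the ray is asymptotic either to a boundary hyperplane of such a piece or to one of these cores. Every point of a core is at bounded distance from an attached piece, and the claim follows.

Choose $g_i\in G$ with $g_i^{-1}y_i$ bounded. By local finiteness, $g_i^{-1}U_i$ is constant along a subsequence. Then $g_i^{-1}A$ is constant too, so $g_ig_1^{-1}\in H$. Hence $w$ is a conical limit point of $H$. By (T6), $H$ is quasiconvex, with $\Lambda(H)=\partial A$.

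**Step 6. The sides.**

By (2),
$$\Omega^-\subset A\subset\Omega^-\cup\big(V\times[0,3/4)\big),\qquad
\Omega^+\setminus\big(V\times(0,3/4]\big)\subset S^n\setminus\overline A\subset\Omega^+.$$
In both cases the composite inclusion is a homotopy equivalence. So $\pi_1\Omega^-$ is a retract of $\pi_1A$, and $\pi_1\Omega^+$ is a retract of $\pi_1(S^n\setminus\overline A)$.

Finally, $\partial A\setminus\Lambda(F)$ lies in the collar and meets every collar line. A thin collar therefore makes $\partial A$ Hausdorff-close to $\Sigma$. This proves Theorem B. ∎

## 7. Proofs of Theorem A and Corollary C

Apply Theorem B to the model of Proposition 2. Neither side of $\Lambda(H)$ is simply connected. The set of points where $\Lambda(H)$ is not locally flat is closed and $H$-invariant, and it is nonempty by (T4). Since $H$ acts minimally on its limit set, this set is all of $\Lambda(H)$. This proves Theorem A.

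The commensurator of $\Gamma$ is dense. So any two distinct points of $S^n$ are separated by $g\Lambda(H)$ for some commensurating element $g$. This sphere is the limit set of the quasiconvex subgroup $gHg^{-1}\cap\Gamma$, which preserves its two sides. The boundary criterion of Bergeron and Wise [BW] then selects finitely many of these subgroups whose dual cube complex carries a proper cocompact action of $\Gamma$.

The group $H$ preserves the two sides $A^\pm$ of its limit set. So $H\backslash\mathbb H^{n+1}$ has two ends, of the form $(A^\pm/H)\times[0,\infty)$. The fundamental group of each end maps to $H$ with nontrivial kernel $\pi_1A^\pm$. For the product of a closed manifold with $\mathbb R$, these maps would be isomorphisms. This proves Corollary C. ∎

## References

[AT] B. Apanasov, A. Tetenov, *Nontrivial cobordisms with geometrically finite hyperbolic structures*, J. Differential Geom. 28 (1988).

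[BHV] M. Boege, G. Hinojosa, A. Verjovsky, *Wild knots in higher dimensions as limit sets of Kleinian groups*, Conform. Geom. Dyn. 13 (2009).

[BHW] N. Bergeron, F. Haglund, D. Wise, *Hyperplane sections in arithmetic hyperbolic manifolds*, J. London Math. Soc. 83 (2011).

[Bi] R. H. Bing, *A homeomorphism between the 3-sphere and the sum of two solid horned spheres*, Ann. of Math. 56 (1952).

[BI1] C. Bregman, M. Incerti-Medici, *Contractibility of boundaries of cocompact convex sets and embeddings of limit sets*, arXiv preprint (2021).

[BI2] C. Bregman, M. Incerti-Medici, *On a generalization of Cannon's conjecture for cubulated hyperbolic groups*, arXiv:2406.08779.

[Bo] B. Bowditch, *Geometrical finiteness for hyperbolic groups*, J. Funct. Anal. 113 (1993).

[Br1] M. Brown, *A proof of the generalized Schoenflies theorem*, Bull. Amer. Math. Soc. 66 (1960); *Locally flat imbeddings of topological manifolds*, Ann. of Math. 75 (1962).

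[Br2] M. Brown, *Some applications of an approximation theorem for inverse limits*, Proc. Amer. Math. Soc. 11 (1960).

[BW] N. Bergeron, D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012).

[Da] R. Daverman, *Decompositions of Manifolds*, Academic Press, 1986.

[Ed] R. D. Edwards, *Suspensions of homology spheres*, arXiv:math/0610573.

[FA] R. Fox, E. Artin, *Some wild cells and spheres in three-dimensional space*, Ann. of Math. 49 (1948).

[FS] M. Freedman, R. Skora, *Strange actions of groups on spheres*, J. Differential Geom. 25 (1987).

[Ha] F. Haglund, *Finite index subgroups of graph products*, Geom. Dedicata 135 (2008).

[HW1] F. Haglund, D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[HW2] F. Haglund, D. Wise, *A combination theorem for special cube complexes*, Ann. of Math. 176 (2012).

[Mi] A. Minasyan, *Separable subsets of GFERF negatively curved groups*, J. Algebra 304 (2006).

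[Sh] S. Shepherd, *Imitator homomorphisms for special cube complexes*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2107.10925.
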